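\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\FHC}{\mathrm{FHC}}
\newcommand{\rest}{\!\upharpoonright\!}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\imp}{imp}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{nnclaim}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Question}

\title[Isomorphic geometric duality]{Isomorphic geometric duality, imperfect graphs, and the partite construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

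\begin{document}

\begin{abstract}
Borodulin-Nadzieja, Farkas, and Pelczar-Barwacz proved that the dual of a combinatorial Banach space $X_{\mc F}$ coincides with $Y_{\mc H}$, norm included, exactly when $\mc F$ and $\mc H$ are the finite cliques and anti-cliques of a perfect graph. We determine the sharp thresholds for this theorem when the two norms are only equivalent, with distortion $d$. If $d<2$, then both families come, up to equivalence, from a single graph of imperfection ratio at most $d$. If $d<r$, then both are equivalent to families determined by their members of size at most $r$. For every integer $r\geq2$ this fails at $d=r$, and perfect graphs do not suffice below any bound larger than $1$. We also treat arbitrary linear isometries between $X_{\mc F}^*$ and $Y_{\mc H}$: they force a graph-generated family to be perfect, but they exist for other families as well.
\end{abstract}

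\maketitle

\section{Introduction}

Let $\mc F$ be a hereditary family of finite sets covering $\NN$. It determines an extended norm on $\RR^\NN$ and two real Banach spaces:
\begin{align*}
\|x\|_{\mc F}&=\sup\Big\{\sum_{i\in F}|x(i)|:F\in\mc F\Big\},\\
Y_{\mc F}&=\big\{x\in\RR^\NN:\|x\|_{\mc F}<\infty\big\},\\
X_{\mc F}&=\text{the closure of $c_{00}$ in $Y_{\mc F}$}.
\end{align*}
The space $X_{\mc F}$ is the \emph{combinatorial space} of $\mc F$, see \cite{ZOO}. Its dual is again a sequence space, and in some cases it has the form $Y_{\mc H}$. The identities $c_0^*=\ell_1$ and $\ell_1^*=\ell_\infty$ are the basic examples.

\smallskip
Write $\mc C(G)$ and $\mc A(G)$ for the families of finite cliques and finite anti-cliques of a graph $G$. The main theorem of Borodulin-Nadzieja, Farkas, and Pelczar-Barwacz \cite[Theorem 4.6]{BFP} says that $X_{\mc F}^*=Y_{\mc H}$, with equal norms, iff $\mc F=\mc C(G)$ and $\mc H=\mc A(G)$ for a perfect graph $G$. It rests on the polyhedral theory of Fulkerson \cite{Ful}, Lov\'asz \cite{Lov}, and Chv\'atal \cite{Chv}. Perfect graphs had also appeared in the isometric theory of unconditional bases in the work of Reisner \cite{Rei}. Recently, Borodulin-Nadzieja, Marsy, and Ryduchowski \cite{BMR} extended the duality to perfect graphs on uncountable sets without uncountable cliques.

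\smallskip
The hypothesis of this characterization is that the formal identity $\iota\colon Y_{\mc H}\to X_{\mc F}^*$ is an isometry. One can weaken it in two ways: by allowing $\iota$ to be an isomorphism, or by allowing an isometry other than $\iota$.

For the first, define the \emph{distortion}
\[ d(\mc F,\mc H)=\|\iota\|\,\|\iota^{-1}\|, \]
with $d(\mc F,\mc H)=\infty$ if the two spaces differ as sets. Call two families \emph{equivalent} if their norms are equivalent. The natural guess is that $d(\mc F,\mc H)<\infty$ iff the two families are equivalent to the cliques and the anti-cliques of a perfect graph, or at least of a graph with finite imperfection ratio $\imp(G)$ in the sense of Gerke and McDiarmid \cite{GM1}. Both guesses are false, and we find the exact distortions at which they break down.

Say that $\mc F$ is \emph{$r$-generated} if a finite set belongs to $\mc F$ as soon as all its subsets of size at most $r$ do. The $2$-generated families are the families $\mc C(G)$, which are called \emph{graph-generated}. Such a family is \emph{perfect} if $G$ is. Our main result is the following (see Theorems \ref{below}, \ref{almost}, and \ref{sharp}):

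\begin{thmA} Let $r\geq2$ be an integer.
\begin{itemize}\setlength\itemsep{0.1cm}
\item[(1)] If $d(\mc F,\mc H)<2$, then there is a graph $G$ with $\imp(G)\leq d(\mc F,\mc H)$ such that $\mc F$ is equivalent to $\mc C(G)$ and $\mc H$ to $\mc A(G)$. If $d(\mc F,\mc H)<r$, then both families are equivalent to $r$-generated ones.
\item[(2)] For every $\eps>0$ there are $\mc F,\mc H$ with $d(\mc F,\mc H)\leq1+\eps$, neither of which is equivalent to a perfect family.
\item[(3)] There are $\mc F,\mc H$ with $d(\mc F,\mc H)=r$, neither of which is equivalent to an $r$-generated family.
\end{itemize}
\end{thmA}

Thus perfect graphs account for all pairs of distortion at most $\lambda$ iff $\lambda=1$, graphs do so iff $\lambda<2$, and $r$-generated families do so iff $\lambda<r$. The quantitative form of (1) contains the theorem of \cite{BFP} as the case of distortion $1$. Part (1) is elementary, and most of the work goes into (3). No bound on the equivalence constant is assumed in (2) and (3). These two parts also exclude permutative equivalence of the bases, because the classes in question are invariant under permutations.

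\smallskip
For the second weakening we prove the following (see Theorem \ref{isom} and Example \ref{pairs}):

\begin{thmB}
For a graph $G$, the space $X_{\mc C(G)}^*$ is linearly isometric to some $Y_{\mc H}$ iff $G$ is perfect. For an arbitrary family $\mc F$, if $X_{\mc F}^*$ is linearly isometric to some $Y_{\mc H}$, then $d(\mc F,\mc G)\leq2$ for some family $\mc G$, and the constant $2$ is optimal.
\end{thmB}

In Section \ref{dist} we express the distortion in combinatorial terms and prove (1). We also give an exchange property of families of chains which guarantees small distortion.

\smallskip
In Section \ref{almostsec} we prove (2), using an infinite lexicographic product of odd cycles.

\smallskip
In Section \ref{nographs} we prove (3). The examples are families of chains in posets that have a Ramsey property and are locally tree-like. To build the posets we use the partite construction of Ne\v set\v ril and R\"odl \cite{NR}, iterated as in the sparsening construction of Hubi\v cka and Ne\v set\v ril \cite{HN}.

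\smallskip
In Section \ref{isomsec} we prove Theorem B. We end with a question that we leave open, about isomorphisms which do not respect the bases.

\section{The distortion of a pair of families}\label{dist}

We allow any countable index set $\Omega$. As in \cite{BFP}, $\FHC(\Omega)$ denotes the set of hereditary families of finite sets covering $\Omega$. We write $\chi_A$ for the characteristic function of $A$, $P_A$ for the coordinate projection, and $\langle x,y\rangle=\sum_ix(i)y(i)$. The space $X_{\mc F}^*$ consists of those $y\in\RR^\Omega$ for which
\[ \|y\|_{\mc F}^*=\sup\big\{\langle x,y\rangle:x\in c_{00},\ \|x\|_{\mc F}\leq1\big\} \]
is finite. Both $\|y\|_{\mc F}$ and $\|y\|_{\mc F}^*$ are the suprema of the norms of the finite restrictions of $y$, so it is enough to check inequalities between such norms on $c_{00}$. Two families are \emph{$K$-equivalent} if each of their norms is at most $K$ times the other.

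For $\mc F,\mc H\in\FHC(\Omega)$ put
\begin{align*}
b(\mc F,\mc H)&=\sup\big\{|F\cap H|:F\in\mc F,\ H\in\mc H\big\},\\
c(\mc F,\mc H)&=\sup\big\{\langle x,y\rangle:x,y\in c_{00},\ \|x\|_{\mc F}\leq1,\ \|y\|_{\mc H}\leq1\big\}.
\end{align*}
Both quantities are at least $1$ and symmetric in $\mc F$ and $\mc H$.

\begin{fact}\label{bc}
The numbers $b=b(\mc F,\mc H)$ and $c=c(\mc F,\mc H)$ are the best constants in
\[ \|y\|_{\mc H}\leq b\,\|y\|_{\mc F}^*\quad\text{and}\quad\|y\|_{\mc F}^*\leq c\,\|y\|_{\mc H}. \]
Hence $d(\mc F,\mc H)=bc=d(\mc H,\mc F)$, and this is finite iff $X_{\mc F}^*=Y_{\mc H}$ as sets.
\end{fact}
\begin{proof}
For $c$ this is the definition. If $H\in\mc H$, then $\|\chi_H\|_{\mc F}\leq b$, so $\sum_{i\in H}|y(i)|\leq b\|y\|_{\mc F}^*$. If $\emptyset\neq F\in\mc F$, then $\|\chi_F\|_{\mc F}^*=1$ and $\|\chi_F\|_{\mc H}=\max_{H\in\mc H}|F\cap H|$, so $b$ cannot be improved. The last assertion follows from the closed graph theorem.
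\end{proof}

For a graph $G$ we have $b(\mc C(G),\mc A(G))=1$, and we set
\[ \imp(G)=c(\mc C(G),\mc A(G))=d(\mc C(G),\mc A(G)). \]
For finite graphs this is the imperfection ratio of \cite{GM1}. We have $\imp(G)=1$ iff $G$ is perfect, that is, iff the chromatic number equals the clique number in every finite induced subgraph (see \cite{Chv} or \cite[Theorem 4.6]{BFP}).

The candidates for a dual of $\mc F$ are the families
\[ \mc F^{\perp r}=\big\{H\subseteq\Omega:H\text{ is finite and }|H\cap F|\leq r\text{ for all }F\in\mc F\big\},\qquad r\geq1. \]
Note that $\mc F^{\perp r}$ is $(r+1)$-generated.

\begin{thm}\label{below}
Suppose that $d=d(\mc F,\mc H)<\infty$, and let $b=b(\mc F,\mc H)$.
\begin{itemize}\setlength\itemsep{0.1cm}
\item[(a)] $\mc H$ is $d$-equivalent to $\mc F^{\perp b}$, and $\mc F$ is $d$-equivalent to $\mc H^{\perp b}$. If $d<r$ for an integer $r$, then $\mc F^{\perp b}$ and $\mc H^{\perp b}$ are $r$-generated.
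\item[(b)] If $d<2$, then there is a unique graph $G$ with $\mc F\subseteq\mc C(G)$ and $\mc H\subseteq\mc A(G)$. Moreover, $\imp(G)\leq d$, $\mc F$ is $d$-equivalent to $\mc C(G)$, and $\mc H$ is $d$-equivalent to $\mc A(G)$.
\end{itemize}
In particular, if $d=1$, then $\mc F=\mc C(G)$ and $\mc H=\mc A(G)$ for a perfect $G$.
\end{thm}
\begin{proof}
(a): We have $\mc H\subseteq\mc F^{\perp b}$, so Fact \ref{bc} gives
\[ \|y\|_{\mc H}\leq\|y\|_{\mc F^{\perp b}}\leq b\|y\|_{\mc F}^*\leq d\|y\|_{\mc H}. \]
The same holds with $\mc F$ and $\mc H$ interchanged. If $d<r$, then $b+1\leq r$.

\smallskip
(b): Here $b=1$, so no two-element set lies in both families. If a two-element set $A$ lay in neither, then $x=y=\chi_A$ would give $c(\mc F,\mc H)\geq2$. Hence the only possible $G$ is the graph whose edges are the two-element members of $\mc F$. For this graph, $\mc F\subseteq\mc C(G)=\mc H^{\perp1}$ and $\mc H\subseteq\mc A(G)=\mc F^{\perp1}$, so (a) gives the equivalences. Enlarging the families does not increase $c$, whence $\imp(G)\leq d$.

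\smallskip
Finally, $1$-equivalent families are equal, since $F\in\mc F$ iff $\|\chi_F\|_{\mc F}=|F|$.
\end{proof}

All our examples of small distortion come from the next lemma. For $r=1$ and the family of all chains, it is the weighted form of Mirsky's theorem, with its usual proof by heights.

\begin{lem}\label{exchange}
Let $P$ be a finite poset, let $r\geq1$, and let $\mc F\in\FHC(P)$ consist of chains. Assume that
\begin{itemize}
\item[$(E_r)$] if $F\in\mc F$, $u=\max F$, and $\{u<v_1<\dots<v_r\}\in\mc F$, then $F\cup\{v_s\}\in\mc F$ for some $s$.
\end{itemize}
Then $c(\mc F,\mc F^{\perp r})=1$, and hence $d(\mc F,\mc F^{\perp r})\leq r$.
\end{lem}
\begin{proof}
Fix $x,y\geq0$. For $v\in P$ let
\[ \eta(v)=\max\Big\{\sum_{i\in F}x(i):F\in\mc F,\ \max F=v\Big\},\qquad I_v=\big(\eta(v)-x(v),\,\eta(v)\big]. \]
Each $I_v$ is contained in $(0,\|x\|_{\mc F}]$. We claim that $H_t=\{v:t\in I_v\}$ belongs to $\mc F^{\perp r}$ for every $t$. Otherwise $H_t$ contains some $\{u<v_1<\dots<v_r\}\in\mc F$. Applying $(E_r)$ to a set $F$ at which $\eta(u)$ is attained, we find $s$ with $\eta(v_s)-x(v_s)\geq\eta(u)\geq t$. This contradicts $t\in I_{v_s}$. Therefore
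\[ \langle x,y\rangle=\int_0^{\|x\|_{\mc F}}\sum_{v\in H_t}y(v)\,dt\leq\|x\|_{\mc F}\,\|y\|_{\mc F^{\perp r}}.\qedhere \]
\end{proof}

\section{Almost perfect graphs}\label{almostsec}

A long odd cycle has imperfection ratio close to $1$, but its clique family is $2$-equivalent to the family of singletons. To obtain an obstruction that survives every renorming, we nest infinitely many odd cycles. The example is suggested by the multiplicativity of $\imp$ under lexicographic products \cite{GM2}.

\begin{thm}\label{almost}
For every $\eps>0$ there is a countable graph $G$ with $\imp(G)\leq1+\eps$ such that neither $\mc C(G)$ nor $\mc A(G)$ is equivalent to a perfect family.
\end{thm}
\begin{proof}
Choose odd numbers $m_i\geq5$ with $p:=\prod_{i\geq1}(1-1/m_i)\geq1/(1+\eps)$. Let $\Omega$ be the tree of finite sequences $s$ with $s(i)\in\ZZ_{m_i}$. Join $s$ and $t$ in $G$ if neither extends the other and $s(i)-t(i)=\pm1$ at the first coordinate $i$ where they differ.

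\smallskip
\emph{The imperfection ratio.} Pick $\omega(i)\in\ZZ_{m_i}$ uniformly and independently, and let
\[ V_\omega=\big\{s\in\Omega:s(i)\neq\omega(i)\text{ for all }i\leq|s|\big\}. \]
Each $s$ lies in $V_\omega$ with probability at least $p$. Color each path $\ZZ_{m_i}\setminus\{\omega(i)\}$ properly with the colors $0$ and $1$. For adjacent $s,t\in V_\omega$ which first differ at $i$, write $s\prec t$ if $s(i)$ has color $0$.

This relation is transitive. Indeed, let $s\prec t\prec u$, with first differences at $i$ and $j$. Then $t(i)$ has color $1$ and $t(j)$ has color $0$, so $i\neq j$. If $i<j$, then $u$ agrees with $t$ up to $i$. If $j<i$, then $s$ agrees with $t$ up to $j$. In both cases $s\prec u$.

Thus $G\rest V_\omega$ is a comparability graph. By Lemma \ref{exchange} with $r=1$, for $0\leq x,y\in c_{00}$ we get
\[ p\,\langle x,y\rangle\leq\mathbb E\,\langle P_{V_\omega}x,P_{V_\omega}y\rangle\leq\|x\|_{\mc C(G)}\|y\|_{\mc A(G)}. \]

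\smallskip
\emph{Equivalent graphs.} Let $G'$ be a graph on $\Omega$ such that $\mc C(G')$ is $K$-equivalent to $\mc C(G)$, or $\mc A(G')$ is $K$-equivalent to $\mc A(G)$. We show that $G'$ contains an induced odd cycle of length at least $5$. Then neither $G'$ nor its complement is perfect, which proves the theorem.

Testing the equivalence on characteristic functions, we see that a set which is a clique in one of $G,G'$ and an anti-clique in the other has at most $K$ elements. Let $\Delta$ be the graph of those pairs on which $G$ and $G'$ disagree. By Ramsey's theorem, $\Delta$ has finite clique number.

A set $D\subseteq\Omega$ is \emph{dense above $s$} if every extension of $s$ has an extension in $D$. It is \emph{nowhere dense} if there is no such $s$. The nowhere dense sets form an ideal. Among the sets that are not nowhere dense, choose $D$ for which the clique number of $\Delta\rest D$ is least, and say that $D$ is dense above $s$. For $t\in D$, the set of $\Delta$-neighbors of $t$ in $D$ has smaller clique number, so it is nowhere dense.

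Let $i=|s|+1$. We can now choose, one after another, points $t_j\in D$ extending $s^\frown j$ for $j\in\ZZ_{m_i}$, each of them not a $\Delta$-neighbor of any earlier one. These points induce a cycle of length $m_i$ in $G$, and hence also in $G'$.
\end{proof}

\section{Duality without graphs}\label{nographs}

Throughout this section $r\geq2$ is fixed.

\begin{thm}\label{sharp}
There are $\mc F,\mc H\in\FHC(\NN)$ with $d(\mc F,\mc H)=r$, neither of which is equivalent to an $r$-generated family.
\end{thm}

The theorem reduces to a statement about finite families.

\begin{prop}\label{finite}
For every $K\in\NN$ there are a finite set $V$ and $\mc F,\mc H\in\FHC(V)$ such that $b(\mc F,\mc H)\leq r$, $c(\mc F,\mc H)=1$, and $\mc H$ is not $K$-equivalent to any $r$-generated family on $V$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{sharp}]
List the pairs given by Proposition \ref{finite} for $K=1,2,\dots$, together with the same pairs in reversed order, as $(\mc F_m,\mc H_m)$, $m\in\NN$. Place them on sets $V_m$ which partition $\NN$. Let $\mc F=\bigcup_m\mc F_m$, and let $\mc H$ consist of the finite sets $H$ with $H\cap V_m\in\mc H_m$ for all $m$. Then $b(\mc F,\mc H)\leq r$, and
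\[ \langle x,y\rangle\leq\sum_m\|P_{V_m}x\|_{\mc F_m}\|P_{V_m}y\|_{\mc H_m}\leq\|x\|_{\mc F}\|y\|_{\mc H}. \]
So $d(\mc F,\mc H)\leq r$. The restriction of an $r$-generated family to $V_m$ is $r$-generated, so neither $\mc F$ nor $\mc H$ is equivalent to such a family. By Theorem \ref{below}(a), $d(\mc F,\mc H)=r$.
\end{proof}

The idea behind Proposition \ref{finite} is as follows. We construct an $r$-uniform hypergraph containing two kinds of sets: large complete sets, which belong to $\mc F$, and sets without large independent subsets, which belong to $\mc H$. An $r$-generated family equivalent to $\mc H$ has to omit an edge in each set of the first kind and to contain an edge in each set of the second kind. A Ramsey property makes this impossible. The difficulty is to arrange $(E_r)$ at the same time.

\begin{df}
A \emph{diagram} consists of a finite set $V$, a \emph{level} function $h\colon V\to\NN$, a family $\mc E\in\FHC(V)$ of sets of size at most $r$, called \emph{edges}, and a family $\mc L$ of subsets of $V$ of size greater than $r$, called \emph{lines}. We require $h$ to be one-to-one on every edge and every line. Edges of size $r$ are called \emph{$r$-edges}.

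A \emph{path} is a sequence of vertices with strictly increasing levels in which any two consecutive terms form an edge. We write $x\leq y$ if there is a path from $x$ to $y$. This is a partial order, and every edge is a chain. The \emph{hull} of $A\subseteq V$ is
\[ \wh A=\big\{w\in V:x\leq w\leq y\text{ for some }x,y\in A\big\}. \]

The diagram is \emph{tame} if there do not exist a line $\ell$, an edge or line $g\neq\ell$, and a chain
\[\tag{$\ast$} q<p_1<\dots<p_{r-1}<v\quad\text{in }\ \wh\ell\cap\wh g\ \text{ with }\ p_1,\dots,p_{r-1}\in\ell. \]
\end{df}

A disjoint union of tame diagrams is tame. More generally, tame diagrams can be glued along an edge.

\begin{lem}\label{glue}
Let $D_1,D_2$ be tame diagrams whose vertex sets $V_1,V_2$ intersect in a set $a$. Suppose that $a$ is an edge of both and that the level functions agree on $a$. Then the union $D$ of $D_1$ and $D_2$ is tame.
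\end{lem}
\begin{proof}
We may assume $a\neq\emptyset$. Suppose that $(\ast)$ holds in $D$, where, say, $\ell$ is a line of $D_1$. Define $\pi^-,\pi^+\colon V_1\cup V_2\to V_1$ to be the identity on $V_1$. For $w\in V_2$, let $\pi^-(w)$ be the highest point of $a$ of level at most $h(w)$, or the lowest point of $a$ if there is none. Let $\pi^+(w)$ be the lowest point of $a$ of level at least $h(w)$, or the highest point of $a$ if there is none.

Every step of a path in $D$ is taken in $D_1$ or in $D_2$, and $a$ is a chain in $D_1$. Hence $x\leq y$ in $D$ implies $\pi^-(x)\leq\pi^-(y)$ and $\pi^+(x)\leq\pi^+(y)$ in $D_1$. Let $g'=g$ if $g$ is an edge or line of $D_1$, and $g'=a$ otherwise. Then $g'\neq\ell$ and $\pi^\pm[g]\subseteq g'$. It follows that, in $D_1$, the points
\[ \pi^-(q)\leq p_1<\dots<p_{r-1}\leq\pi^+(v) \]
lie in the hulls of both $\ell$ and $g'$.

If $q\notin V_1$, then a path from a point of $\ell$ up to $q$ passes through $a$. So in all cases $h(\pi^-(q))\leq h(q)$, and therefore $\pi^-(q)<p_1$. Symmetrically, $p_{r-1}<\pi^+(v)$. This contradicts the tameness of $D_1$.
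\end{proof}

The lines will be copies of the following hypergraph, which is obtained by the deletion argument of Erd\H os and Hajnal \cite{EH}.

\begin{lem}\label{sparse}
For every $\delta>0$ there is a diagram without lines, on a set $L$ with $|L|>r$, such that $h$ is one-to-one, $|\wh e|\leq r$ for every edge $e$, and every subset of $L$ of size at least $\delta|L|$ contains an $r$-edge.
\end{lem}
\begin{proof}
Fix an integer $M\geq\max\{r,4r/\delta\}$, let $C=M(4/\delta)^r$, and take disjoint sets $U_1,\dots,U_M$ of a large size $n$. Select each $r$-set that meets $r$ different $U_i$ independently with probability $Cn^{1-r}$.

A set of size at least $\delta Mn/2$ has at least $\delta n/4$ points in each of at least $r$ parts. So it contains no selected set with probability at most $\exp(-Cn^{1-r}(\delta n/4)^r)=e^{-Mn}$. There are at most $2^{Mn}$ such sets, so with probability tending to $1$ each of them contains a selected set.

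A \emph{cycle} of length $j\geq2$ consists of distinct vertices $z_i$ and distinct selected sets $e_i\supseteq\{z_i,z_{i+1}\}$, where $i\in\ZZ_j$. The expected number of cycles of length $j$ is at most $(CM^{r-1})^j$, which does not depend on $n$. Thus, for large $n$, there is an outcome with the property of the previous paragraph and with at most $Mn/2$ cycles of length at most $M$. Delete one vertex $z_i$ from each of these cycles. The remaining set $L$ has at least $Mn/2$ points. The edges are the singletons of $L$ and the subsets of the selected sets contained in $L$. Choose a one-to-one level function which puts $U_i$ below $U_{i+1}$.

It remains to check that $\wh e=e$ for every $r$-edge $e$. Otherwise some path has both ends in $e$ and a non-empty interior disjoint from $e$. It has at most $M-1$ steps, each inside an $r$-edge different from $e$. Together with $e$, these $r$-edges contain a cycle of length at most $M$, a contradiction.
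\end{proof}

Now fix $K$. Take $L$ from Lemma \ref{sparse} with $\delta=1/K$, and a set $Q$ disjoint from $L$ with $|Q|>rK$. Let $B$ be the diagram on $L\cup Q$ whose edges are the edges of $L$ and all subsets of $Q$ of size at most $r$, and whose only line is $L$. Its level function is one-to-one and extends that of $L$. The diagram $B$ is tame, because the hull of an edge either has at most $r$ points or lies in $Q$.

By Ramsey's theorem, fix $N$ such that every $2$-coloring of the $r$-subsets of $\{1,\dots,N\}$ has a homogeneous set of size $|L|+|Q|$.

\begin{df}
A \emph{block} of a diagram $D$ is a one-to-one map from $B$ into $D$ which preserves the relative order of the levels, sends edges to edges, and sends $L$ onto a line. We call $D$ \emph{Ramsey} if for every $2$-coloring of its $r$-edges there is a block which sends all $r$-edges of $B$ to edges of one color.

A \emph{morphism} from a set $S$ of vertices of $D$ into a diagram $D'$ is a level-preserving map $f$ on $S$ with two properties:
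\begin{itemize}\setlength\itemsep{0.1cm}
\item $f[e]$ is an edge of $D'$ for every edge $e\subseteq S$;
\item $f[\ell\cap S]$ is contained in a line or in an edge of $D'$ for every line $\ell$ of $D$.
\end{itemize}
We call $D$ \emph{$n$-tame} if every set of at most $n$ vertices has a morphism into a tame diagram.
\end{df}

Restrictions of morphisms are morphisms, and so is the composition of a morphism $f$ on $S$ with a morphism on $f[S]$.

The next lemma is a version of the sparsening construction of \cite{HN}; see also \cite[Theorem 6.11 and Appendix A]{HK}. We give the proof, because we have to glue along edges only. It uses the Hales--Jewett theorem \cite{HJ}: for every finite non-empty set $E$ there is $m$ such that, for every $2$-coloring of $E^m$, there is a \emph{variable word} $w$ for which all the words $w[e]$, $e\in E$, have the same color. Here a variable word is an element of $(E\cup\{\star\})^m\setminus E^m$, and $w[e]$ is obtained by replacing each $\star$ with $e$.

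\begin{lem}\label{ramsey}
For every $n$ there is an $n$-tame Ramsey diagram with levels in $\{1,\dots,N\}$.
\end{lem}
\begin{proof}
For $n=1$ take $V=\{1,\dots,N\}$ and $h=\mathrm{id}$. Declare all sets of size at most $r$ to be edges and all larger sets to be lines.

Let $n\geq2$, and let $C$ be an $(n-1)$-tame Ramsey diagram with levels in $\{1,\dots,N\}$. A \emph{picture} is a diagram $\Pi$ together with a morphism $\rho$ from all of $\Pi$ into $C$. A \emph{copy} of one picture in another is a one-to-one map which commutes with $\rho$ and sends edges to edges and lines to lines.

\begin{nnclaim}
Let $\Pi$ be an $n$-tame picture and $a$ an $r$-edge of $C$. There is an $n$-tame picture $\Pi'$ with the following property. For every $2$-coloring of the $r$-edges of $\Pi'$, there is a copy of $\Pi$ in $\Pi'$ in which all the edges $e$ with $\rho[e]=a$ have the same color.
\end{nnclaim}
\begin{proof}[Proof of the claim]
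Let $E$ be the set of edges $e$ of $\Pi$ with $\rho[e]=a$. We may assume $E\neq\emptyset$. For $z\in a$ put $U_z=\rho^{-1}(z)$, and for $e\in E$ let $e(z)$ be the unique point of $e\cap U_z$. Take $m$ from the Hales--Jewett theorem, and let $R=\bigcup_{z\in a}U_z^m$. The points of $U_z^m$ get level $h(z)$ and are sent to $z$ by $\rho$.

For every variable word $w$ take a copy $\Pi_w$ of $\Pi$. In this copy, $u\in U_z$ is the element of $U_z^m$ whose $t$th coordinate is $u$ if $w_t=\star$, and $w_t(z)$ otherwise. All other vertices of $\Pi_w$ are new; we call them \emph{private}. Let $\Pi'$ be the union of $R$ and all the $\Pi_w$. Its edges are the singletons and the edges of the $\Pi_w$, and its lines are the lines of the $\Pi_w$. Then $\Pi'$ is a picture.

Each word $(e_1,\dots,e_m)\in E^m$ determines the set $\{(e_1(z),\dots,e_m(z)):z\in a\}$. The set determined by $w[e]$ is the copy of $e$ in $\Pi_w$, and every word has the form $w[e]$. So the coloring property follows from the choice of $m$.

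\smallskip
To show that $\Pi'$ is $n$-tame, fix a set $S$ of at most $n$ vertices. If $|\rho[S]|<n$, we compose $\rho$ with a morphism from $\rho[S]$ into a tame diagram. So assume that $|S|=n$ and that $\rho$ is one-to-one on $S$. Let $W$ be the set of those $w$ for which $S$ contains a private vertex of $\Pi_w$.

\smallskip
\emph{Case 1: $|W|\leq1$.} Choose $w$ with $S\subseteq R\cup\Pi_w$, and $t$ with $w_t=\star$. Define $\pi\colon S\to\Pi$ as the $t$th coordinate on $S\cap R$, and as the identification of $\Pi_w$ with $\Pi$ on $S\cap\Pi_w$. These two definitions agree where both apply.

We check that $\pi$ is a morphism. There is nothing to prove for edges and lines of $\Pi_w$. If $g$ is an edge or line of $\Pi_{w'}$ with $w'\neq w$, then $g\cap S\subseteq R$. If $w'_t=\star$, then $\pi[g\cap S]$ is contained in the original of $g$ in $\Pi$. Otherwise it is contained in the edge $w'_t$. So $\pi$ is a morphism, and we finish by using the $n$-tameness of $\Pi$.

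\smallskip
\emph{Case 2: $|W|\geq2$.} Put $S_0=S\cap R$, and $S_w=S_0\cup(S\cap\Pi_w)$ for $w\in W$. Then $|S_w|<n$. Composing $\rho$ with a morphism defined on $\rho[S_w]$, we get a morphism $f_w$ from $S_w$ into a tame diagram $T_w$. The set $\rho[S_0]\subseteq a$ is an edge of $C$, so $f_w[S_0]$ is an edge of $T_w$. The points of $S_0$ have distinct levels, so $f_w$ is one-to-one on $S_0$.

Take the $T_w$ disjoint and, for each $x\in S_0$, identify all the points $f_w(x)$, $w\in W$. By Lemma \ref{glue}, applied repeatedly, the resulting diagram is tame. The union of the maps $f_w$ is a morphism into it, because the trace on $S$ of any edge or line of $\Pi'$ lies in some $S_w$.
\end{proof}

Let $\Pi_0$ be a disjoint union of copies of $B$, one for each block $\beta$ of $C$. On the copy indexed by $\beta$ we use the levels $h\circ\beta$ and set $\rho=\beta$. This picture is tame, hence $n$-tame. Starting from $\Pi_0$, apply the claim once for each $r$-edge of $C$, and call the last picture $D$. It is $n$-tame.

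Given a $2$-coloring of the $r$-edges of $D$, go through the steps in reverse order. This yields a copy of $\Pi_0$ in which the color of an $r$-edge depends only on its image under $\rho$. Color the $r$-edges of $C$ accordingly, using any color for those that are not images. Some block $\beta$ of $C$ is monochromatic, and the copy of $B$ indexed by $\beta$ gives a monochromatic block of $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $D$ be the diagram from Lemma \ref{ramsey} for $n=Nr^N$, and let $V$ be its vertex set. Let $\mc T$ be the smallest family of $(r+1)$-element chains in $D$ which is closed under the following rules.
\begin{itemize}\setlength\itemsep{0.1cm}
\item[(i)] Every $(r+1)$-element chain contained in a line is in $\mc T$.
\item[(ii)] Let $F$ be a chain with maximum $u$, and let $u<v_1<\dots<v_r$. If for each $s$ there is $t_s\in\mc T$ with $v_s\in t_s\subseteq F\cup\{v_s\}$, then $\{u,v_1,\dots,v_r\}\in\mc T$.
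\end{itemize}
Let $\mc F$ be the family of chains which contain no member of $\mc T$, and let $\mc H=\mc F^{\perp r}$. By (ii), $\mc F$ satisfies $(E_r)$, so $c(\mc F,\mc H)=1$ by Lemma \ref{exchange}. Clearly $b(\mc F,\mc H)\leq r$. By (i), every line belongs to $\mc H$.

We have to show that $\mc T$ is not too large. Say that a line $\ell$ of a diagram \emph{threads} a chain $u<v_1<\dots<v_r$ if $u\in\wh\ell$ and $v_1,\dots,v_r\in\ell$. Put $n_j=N(1+r+\dots+r^{j-1})$, so that $n_j\leq n$ for $j\leq N$.

\begin{nnclaim}
Let $t\in\mc T$ and $j=h(\min t)$. There is a set $S\supseteq t$ of at most $n_j$ vertices such that every morphism from $S$ into a tame diagram maps $t$ onto a chain threaded by a line.
\end{nnclaim}
\begin{proof}[Proof of the claim]
Every chain of $D$ is contained in a path, and a path has at most $N$ vertices. A morphism defined on a path is strictly order preserving on it. We argue by induction on $j$.

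If $t$ comes from (i), let $S$ be a path containing $t$. The image of $t$ has $r+1$ points, so it does not fit into an edge. Hence it lies in a line.

Suppose that $t=\{u,v_1,\dots,v_r\}$ comes from (ii), and write
\[ t_s=\{q_s<p^s_1<\dots<p^s_{r-1}<v_s\}. \]
Since $q_s<p^s_1\leq u$, the inductive hypothesis applies to $t_s$ and gives a set $S_s$. Let $S$ be the union of $S_1,\dots,S_r$ and a path containing $F\cup t$. Then $|S|\leq N+rn_{j-1}=n_j$.

Let $f$ be a morphism from $S$ into a tame diagram, and let $\ell_s$ thread $f[t_s]$. Choose $k$ so that $q_k$ is the largest of the $q_s$. For every $s$, the chain
\[ q_k<p^k_1<\dots<p^k_{r-1}<v_1 \]
lies between $q_s$ and $v_s$. So its image lies in $\wh{\ell_s}\cap\wh{\ell_k}$, and the images of the $p^k_i$ lie in $\ell_k$. By tameness, $\ell_s=\ell_k$ for every $s$. Thus $\ell_k$ contains $f(v_1),\dots,f(v_r)$. Since $q_k<u<v_k$, its hull contains $f(u)$.
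\end{proof}

Next we show that $\beta[Q]\in\mc F$ for every block $\beta$. This set is a chain, since any two of its points form an edge. Suppose that it contains $t=\{u<v_1<\dots<v_r\}\in\mc T$. Take $S$ from the claim and, by $n$-tameness, a morphism $f$ from $S$ into a tame diagram. Some line $\ell$ threads $f[t]$. The set $g=\{f(u),f(v_r)\}$ is an edge, and $f[t]\subseteq\wh\ell\cap\wh g$. This is an instance of $(\ast)$, a contradiction.

\smallskip
Finally, let $\mc G\in\FHC(V)$ be $r$-generated. Color each $r$-edge of $D$ according to whether it belongs to $\mc G$, and take a monochromatic block $\beta$.

If its $r$-edges belong to $\mc G$, then $\beta[Q]\in\mc G$. As $\beta[Q]\in\mc F$, we get
\[ \|\chi_{\beta[Q]}\|_{\mc G}=|Q|>rK\geq K\|\chi_{\beta[Q]}\|_{\mc H}. \]
Otherwise every member of $\mc G$ meets $\beta[L]$ in fewer than $|L|/K$ points. As $\beta[L]\in\mc H$, we get
\[ \|\chi_{\beta[L]}\|_{\mc H}=|L|>K\|\chi_{\beta[L]}\|_{\mc G}. \]
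In both cases $\mc G$ is not $K$-equivalent to $\mc H$.
\end{proof}

\section{Remarks on arbitrary isometries}\label{isomsec}

We now drop the assumption that the map between $X_{\mc F}^*$ and $Y_{\mc H}$ is the formal identity. All isometries below are linear and onto, and $\mc F,\mc H\in\FHC(\NN)$. We use two known results.
\begin{itemize}\setlength\itemsep{0.1cm}
\item The extreme points of the unit ball of $X_{\mc F}^*$ are the $\{0,\pm1\}$-valued sequences whose support is maximal among the sets all of whose finite subsets are in $\mc F$ \cite[Proposition 2.4]{ZOO}.
\item An imperfect graph has an induced subgraph which is an odd cycle of length at least $5$ or the complement of one \cite{CRST}.
\end{itemize}
The proof combines extreme points, as in the work of Brech, Ferenczi, and Tcaciuc \cite{BFT}, with isometric reflections, whose general theory is due to Skorik and Zaidenberg \cite{SZ}. We write $\varphi\otimes f$ for the operator $z\mapsto\varphi(z)f$.

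\begin{lem}\label{reflection}
Let $f\in X_{\mc F}^*$ and $\varphi\in X_{\mc F}^{**}$ satisfy $\|f\|=\|\varphi\|=\varphi(f)=1$. Suppose that $R=I-2\varphi\otimes f$ is an isometry of $X_{\mc F}^*$, and let $J=\supp f$. Then:
\begin{itemize}\setlength\itemsep{0.1cm}
\item[(a)] $\varphi=\varphi\circ P_J$;
\item[(b)] $\varphi(e_k)f(k)\geq1/4$ for $k\in J$, and $|J|\leq4$;
\item[(c)] if $\sigma$ is an extreme point of the unit ball, then $\varphi(\sigma)=0$ or $|\varphi(\sigma)|\geq1/2$.
\end{itemize}
\end{lem}
\begin{proof}
If $I+U$ is an isometry and $U^2=0$, then $U=0$, because $(I+U)^m=I+mU$.

\smallskip
(a): Let $S$ change the signs of the coordinates outside $J$. Then $Sf=f$ and $RSRS=I+2(\varphi\circ S-\varphi)\otimes f$. The remark above gives $\varphi\circ S=\varphi$.

\smallskip
(b): Fix $k\in J$, and let $S$ change the sign of the $k$th coordinate. If $\varphi(e_k)=0$, then $RSRS=I+2\varphi\otimes(f-Sf)$ and $\varphi(f-Sf)=0$. The remark gives $f=Sf$, which is false. So $\varphi(e_k)f(k)\neq0$, and this number is positive because $\varphi(f-f(k)e_k)\leq1$.

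The vector $2e_k$ is a difference of two extreme points, and $R$ permutes the extreme points. Hence $R(2e_k)=2e_k-4\varphi(e_k)f$ is integer-valued, and $4\varphi(e_k)f(k)\geq1$. For finite $A\subseteq J$ we obtain $|A|/4\leq\varphi(P_Af)\leq1$.

\smallskip
(c): The vector $\sigma-R\sigma=2\varphi(\sigma)f$ is integer-valued, and $0<|f(k)|\leq1$ for $k\in J$.
\end{proof}

\begin{thm}\label{isom}
Suppose that $X_{\mc F}^*$ is isometric to $Y_{\mc H}$. Then:
\begin{itemize}\setlength\itemsep{0.1cm}
\item[(1)] $X_{\mc H}^*$ is isometric to $Y_{\mc F}$;
\item[(2)] $d(\mc F,\mc F^{\perp2})\leq2$ and $d(\mc H,\mc H^{\perp2})\leq2$;
\item[(3)] if one of $\mc F,\mc H$ is graph-generated, then it is perfect.
\end{itemize}
\end{thm}
\begin{proof}
Let $T\colon X_{\mc F}^*\to Y_{\mc H}$ be an isometry. Put $f_n=T^{-1}e_n$, $\varphi_n(z)=(Tz)(n)$, and $J_n=\supp f_n$. The operator $R_n=I-2\varphi_n\otimes f_n$ is conjugate by $T$ to a change of sign, so Lemma \ref{reflection} applies to it. In particular, $(Te_k)(n)=\varphi_n(e_k)$ is non-zero iff $k\in J_n$.

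\smallskip
(1): For a finite set $A\subseteq\supp Te_k$ we have
\[ |A|/4\leq\sum_{n\in A}\varphi_n(e_k)f_n(k)=(T^{-1}P_ATe_k)(k)\leq1. \]
So both $T$ and $T^{-1}$ preserve $c_{00}$. Hence $T$ maps the closure of $c_{00}$ in $X_{\mc F}^*$ onto $X_{\mc H}$. The dual of that closure is $Y_{\mc F}$, and we take the adjoint.

By (1), it is enough to prove (2) and (3) for one of the two families.

\smallskip
(2): Fix $x\in c_{00}$. The unit ball of $Y_{\mc H}$ is compact in the product topology, so $\langle x,\cdot\rangle$ attains its maximum on it at an extreme point $y$. Then $T^{-1}y$ is extreme too. By Lemma \ref{reflection}(c), every non-zero coordinate of $y$ has absolute value in $[1/2,1]$. Thus $\supp y$ meets each member of $\mc H$ in at most two points, and $\langle x,y\rangle\leq\|x\|_{\mc H^{\perp2}}$. This shows that $c(\mc H,\mc H^{\perp2})=1$.

\smallskip
(3): Let $\mc F=\mc C(G)$. A \emph{module} of $G$ is a set of vertices such that every vertex outside it is adjacent to all or to none of its points. We claim that each $J_n$ is a module. Otherwise some $i\notin J_n$ is adjacent to $k\in J_n$ and not adjacent to $l\in J_n$. Then $\|e_i+e_k\|_{\mc F}^*=1$. The vector
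\[ R_n(e_i+e_k)=e_i+e_k-2\varphi_n(e_k)f_n \]
equals $1$ at $i$ and is non-zero at $l$. Since $\|e_i\pm e_l\|_{\mc F}=1$, its norm exceeds $1$, a contradiction.

Assume that $G$ is not perfect, and let $A$ induce an odd cycle of length at least $5$ or its complement. The only modules of $G\rest A$ with more than one point are equal to $A$. So a module of $G$ either contains $A$ or meets it in at most one point. For $k\in A$ choose $n(k)$ with $k\in J_{n(k)}$, which is possible because $Te_k\neq0$. As $|J_{n(k)}|\leq4$, we have $J_{n(k)}\cap A=\{k\}$. The sets $J_{n(k)}$ are pairwise disjoint: the union of two intersecting ones would be a module meeting $A$ in exactly two points.

Two of these modules are completely joined if the corresponding points of $A$ are adjacent, and have no edges between them otherwise. Hence, for $x$ supported on their union,
\[ \|x\|_{\mc F}=\Big\|\sum_{k\in A}\|P_{J_{n(k)}}x\|_{\mc F}\,e_k\Big\|_{\mc F}. \]
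Passing to dual norms and using $\|f_{n(k)}\|_{\mc F}^*=1$, we get for all scalars $a_k$
\[ \Big\|\sum_{k\in A}a_ke_k\Big\|_{\mc F}^*=\Big\|\sum_{k\in A}a_kf_{n(k)}\Big\|_{\mc F}^*=\Big\|\sum_{k\in A}a_ke_{n(k)}\Big\|_{\mc H}. \]
So $\mc C(G\rest A)$ belongs to a pair of distortion $1$. By Theorem \ref{below}, $G\rest A$ is perfect, a contradiction.
\end{proof}

Since $X_{\mc C(G)}^*=Y_{\mc A(G)}$ for perfect $G$, this proves Theorem B except for the optimality of the constant. The next example gives that, and shows that the hypothesis in (3) is needed.

\begin{exa}[rotating pairs of coordinates]\label{pairs}
Let $\mc H$ consist of the subsets of $\NN$ of size at most $2$. Let $\mc F$ consist of the pairs $A_i=\{2i-1,2i\}$ and of all finite sets meeting each $A_i$ in at most one point. Neither family is graph-generated, as both contain all two-element sets but not $\{1,2,3\}$. Define
\[ (Tz)(2i-1)=\frac{z(2i-1)+z(2i)}2,\qquad(Tz)(2i)=\frac{z(2i-1)-z(2i)}2. \]
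With $s_i=|z(2i-1)|+|z(2i)|$, we have
\[ \|Tz\|_{\mc H}=\max\Big\{\|z\|_\infty,\ \sup_{i\neq j}\frac{s_i+s_j}2\Big\}. \]
We show that this equals $\|z\|_{\mc F}^*$. It is at most $1$ on the signed characteristic functions of members of $\mc F$, so $\|Tz\|_{\mc H}\leq\|z\|_{\mc F}^*$. Conversely, let $0\leq z\in c_{00}$ and $\|Tz\|_{\mc H}\leq1$. If all $s_i\leq1$, then $\|z\|_{\mc F}^*\leq1$, because $\|x\|_{\mc F}\geq\sum_i\max_{k\in A_i}|x(k)|$ for every $x$. If $s_i=1+\theta$ with $\theta>0$, then $z-\theta\chi_{A_i}$ is non-negative and its sum over each $A_j$ is at most $1-\theta$. Again $\|z\|_{\mc F}^*\leq\theta+(1-\theta)=1$.

Thus $T$ is an isometry of $X_{\mc F}^*$ onto $Y_{\mc H}$. On the other hand, no $\mc G$ satisfies $d(\mc F,\mc G)<2$. Indeed, $b(\mc F,\mc G)=1$ forces $\mc G$ to contain no two-element set, and then $x=y=\chi_{\{1,\dots,2n\}}$ gives $c(\mc F,\mc G)\geq2$ for $n\geq2$, since $\|x\|_{\mc F}=n$ and $\|y\|_{\mc G}=1$.
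\end{exa}

Theorems \ref{almost} and \ref{sharp} concern equivalence of the canonical bases. They do not decide whether the spaces can be isomorphic by a map unrelated to the bases.

\begin{que}
Suppose that $d(\mc F,\mc H)<\infty$. Is $X_{\mc F}$ isomorphic, as a Banach space, to $X_{\mc C(G)}$ for some perfect graph $G$?
\end{que}

\end{document}
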